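\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\mf}{\mathfrak}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\x}{\mathbf x}

\begin{document}
\title[Absolute continuity of orbital measures]{Convolutions of orbital measures in compact and non-compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which convolution products of orbital measures are absolutely continuous on every Riemannian symmetric space of compact or non-compact type. The answer is a single condition on annihilating roots, which also gives the dimension of any product of double cosets. For each irreducible space, classical or exceptional, we turn it into an explicit list.

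As consequences, Wright's sufficient condition is also necessary for compact groups and, when multiplicities are ignored, for all non-compact spaces. Moreover, any convolution product of orbital measures on a compact semisimple group is either singular or in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G/K$ be a Riemannian symmetric space. The orbital measure $\nu_z$ is the $K$-bi-invariant probability measure on the double coset $KzK$. It is singular, but Ragozin \cite{Ra} showed that, on an irreducible space, a convolution of $\dim G/K$ non-trivial orbital measures is absolutely continuous. For non-compact spaces, Graczyk and Sawyer \cite{GS} lowered this number to $\rk G/K+1$. Gupta and Hare \cite{GH1} then found all tuples $(z_1,\dots,z_L)$ for which $\nu_{z_1}*\cdots*\nu_{z_L}$ is absolutely continuous when $G/K$ is a classical non-compact space of type $III$. These are the tuples that satisfy an inequality between eigenvalue multiplicities, called eligibility, and avoid a short list of exceptions.

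Less has been known for the other spaces. On the exceptional non-compact spaces, Hare and He \cite{HH1} found the absolutely continuous powers of a single orbital measure and proved that three factors always suffice. The classical compact Lie algebras, equivalently the classical spaces of type $IV$, were treated in \cite{GH2}, apart from one pair in type $D_n$. For compact groups, powers of one measure were studied in \cite{GH3} and \cite{HJSY}. Arbitrary tuples were classified by Wright \cite{Wr} in $SU(n)$ and by Hare \cite{Ha} in $SO(2n+1)$; the latter paper leaves types $C_n$ and $D_n$ as a conjecture. Compact spaces of rank one are covered by \cite{HH2}. Wright also gave a sufficient condition valid in every compact group, which was carried over to non-compact spaces in \cite{GH1}.

In this paper we solve the problem for all spaces of compact or non-compact type. Theorem \ref{chain} states that absolute continuity is decided by a greedy procedure in the restricted root system. Its proof makes no use of the classification of symmetric spaces. Theorem \ref{wright} replaces the procedure by one family of inequalities when the space is non-compact or has equal multiplicities. Theorem \ref{main} extends the characterization of \cite{GH1}, by eligible and exceptional tuples, to every irreducible space. In the compact case the answer depends on the multiplicities and there are new infinite families of exceptions.

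We also obtain the $L^2$-singular dichotomy for arbitrary tuples of conjugacy classes. This was known for powers of one measure \cite{GH3}, \cite{HJSY}, for $SU(n)$ \cite{Wr}, and for compact Lie algebras and certain conjugacy classes \cite{HH3}.

The dimension count behind Theorem \ref{chain} refines that of Wright, and the procedure is similar in spirit to the Hsiangs' algorithm for principal isotropy groups \cite{HsHs}. The reduction of rank and the eigenvector argument used for Theorem \ref{main} are adapted from \cite{GH1}, \cite{GH2} and \cite{Ha}.

\subsection{Organization of the paper}
Section 2 fixes notation and Section 3 states the results. Theorems \ref{chain} and \ref{wright} and the dichotomy are proved in Section 4. Sections 5 and 6 contain the two directions of Theorem \ref{main}. The multiplicities we need are collected in the appendix.

\section{Set Up and Preliminary results}

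\subsection{Cartan decomposition and annihilating roots}
Let $G$ be a connected semisimple Lie group with finite centre, and let $K$ be a compact open subgroup of the fixed group of an involution $\theta$. We assume that $X=G/K$ is of compact or non-compact type, and put $o=eK$. Write $\mf g=\mf k\oplus\mf p$, choose a maximal abelian subspace $\mf a\subseteq\mf p$, and put $A=\exp\mf a$ and $n=\dim\mf a$. Let $\Phi\subseteq\mf a^*\simeq\mf a$ be the restricted root system and $W$ its Weyl group. Then (see \cite[Ch.~VI, VII]{He})
\[
\mf k=\mf m\oplus\sum_{\alpha\in\Phi^+}\mf k_\alpha,\qquad \mf p=\mf a\oplus\sum_{\alpha\in\Phi^+}\mf p_\alpha,\qquad \dim\mf k_\alpha=\dim\mf p_\alpha=m_\alpha,
\]
where $\mf m$ centralizes $\mf a$. For $E=-E\subseteq\Phi$, let $m(E)=\sum_{\alpha\in E\cap\Phi^+}m_\alpha$, and let $|E|$ be the number of lines spanned by the roots in $E$.

Put $\Gamma=\pi\mathbb Z$ in the compact case and $\Gamma=\{0\}$ otherwise. The \emph{annihilating roots} of $Z\in\mf a$ form the set
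\[
\Phi_Z=\{\alpha\in\Phi:\alpha(Z)\in\Gamma\}.
\]
We call $Z$ \emph{non-trivial} if $\Phi_Z\neq\Phi$. The element $z=\exp Z$ acts on $\mf k_\alpha\oplus\mf p_\alpha$ by a circular or hyperbolic rotation through $\alpha(Z)$. Hence the stabilizer of $zo$ in $K$ has Lie algebra $\mf m+\sum_{\alpha\in\Phi_Z^+}\mf k_\alpha$, and the tangent space of $Kzo$ at $zo$ is the translate of $\sum_{\alpha\notin\Phi_Z}\mf p_\alpha$. Since $G=K_0AK_0$, where $K_0$ is the identity component, we have $K=K_0(K\cap A)$. So $Kzo$ is connected.

A compact group $U$ is the space $(U\times U)/U$. Its multiplicities all equal $2$, and its orbital measures are the invariant probability measures on conjugacy classes.

\subsection{Orbital measures and polygons}
Fix $Z_1,\dots,Z_L\in\mf a$ and put
\[
z_j=\exp Z_j,\qquad \Phi_j=\Phi_{Z_j},\qquad Z=Z_1+\dots+Z_L,\qquad \nu=\nu_{z_1}*\cdots*\nu_{z_L}.
\]
Let $M$ be the set of \emph{polygons} $\x=(x_1,\dots,x_L)\in X^L$, where
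\[
x_j=k_1z_1\cdots k_jz_jo,\qquad (k_1,\dots,k_L)\in K^L,
\]
and set $x_0=o$. It is an iterated bundle with fibres $Kz_jo$. Thus $M$ is a compact, connected, analytic manifold of dimension $\sum_jm(\Phi\setminus\Phi_j)$, and $K^L\to M$ is a submersion. Define the $K$-equivariant map $F:M\to X$ by $F(\x)=x_L$. For $x=go$ we identify $T_xX$ with $\mf p_x=\Ad(g)\mf p$. The following is essentially due to Ragozin \cite{Ra}.

\begin{proposition}\label{rag}
The orthogonal complement of the range of $dF_\x$ is $\bigcap_{j=0}^L\mf p_{x_j}$. If $F$ is a submersion somewhere, then $\nu$ is absolutely continuous and $Kz_1K\cdots z_LK$ has non-empty interior. Otherwise this set has measure zero and $\nu$ is singular.
\end{proposition}

\begin{proof}
Varying $k_{j+1}$ moves $x_L$ by the stabilizer of $x_j$, whose Lie algebra is the orthogonal complement of $\mf p_{x_j}$ for the Killing form. This gives the first claim. The image of $\nu$ in $X$ is the push-forward by $F$ of a smooth measure. By analyticity, $F$ attains its maximal rank almost everywhere. Now apply the implicit function theorem or Sard's theorem.
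\end{proof}

In the first case we call $(Z_1,\dots,Z_L)$ an \emph{absolutely continuous tuple}. This is an open condition. It is unaffected by reordering the $Z_j$, by replacing them with Weyl conjugates $w_jZ_j$, or by passing to a finite cover. It holds as soon as it holds for a subtuple.

\subsection{Levi subsystems}
A \emph{Levi subsystem} is a set $\Psi\subseteq\Phi$ with $\Psi=\Phi\cap\spn\Psi$. Put $\mf p_\Psi=\spn\Psi+\sum_{\alpha\in\Psi^+}\mf p_\alpha$. Let $G_\Psi$ be the connected semisimple subgroup with Lie algebra $\mf p_\Psi+[\mf p_\Psi,\mf p_\Psi]$, and let $K_\Psi=K\cap G_\Psi$. The symmetric space $G_\Psi/K_\Psi$ has root system $\Psi$, with the same multiplicities, and $G_\Psi$ centralizes $\Psi^\perp\subseteq\mf a$.

We say $\Psi$ is \emph{full} if the projections of the $Z_j$ to $\spn\Psi$ form an absolutely continuous tuple for $G_\Psi/K_\Psi$. The empty set is full, and $\Psi$ is full if and only if its irreducible components are.

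Let $M_\Psi\subseteq M$ be the image of $K_\Psi^L$. Translating each vertex by an element of $\exp\Psi^\perp$ identifies $M_\Psi$ with the polygon space of the projected tuple. Hence $\dim M_\Psi=\sum_jm(\Psi\setminus\Phi_j)$, and $F$ maps $M_\Psi$ into
\[
X_\Psi=K_\Psi\exp(Z+\spn\Psi)o .
\]
This is a translate of $G_\Psi o$, of dimension $\rk\Psi+m(\Psi)$. So $\Psi$ is full exactly when $F:M_\Psi\to X_\Psi$ is a submersion somewhere.

\section{Statement of the Characterization Theorems}

\subsection{The root criterion}
For Levi subsystems $\Psi\subseteq\Psi'$, put $\Theta_\Psi=\Phi_Z\cap\Psi^\perp$ and
\[
\Delta(\Psi,\Psi')=\sum_{j=1}^Lm\big(\Psi'\setminus(\Psi\cup\Phi_j)\big)-m\big(\Psi'\setminus(\Psi\cup\Theta_\Psi)\big).
\]

\begin{definition}
A \emph{chain} is a sequence $\emptyset=\Psi_0\subset\dots\subset\Psi_\ell$ of Levi subsystems with $\rk\Psi_i=i$ and $\Delta(\Psi_{i-1},\Psi_i)>0$ for $1\le i\le\ell$. It is \emph{maximal} if no further term can be appended.
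\end{definition}

\begin{theorem}\label{chain}
Let $G/K$ be any symmetric space of compact or non-compact type, and let $\Psi_0\subset\dots\subset\Psi_\ell$ be any maximal chain. Then
\[
\dim Kz_1K\cdots z_LK=\dim G-(n-\ell)-m(\Theta_{\Psi_\ell}).
\]
In particular, $\nu$ is absolutely continuous if and only if $\ell=n$.
\end{theorem}

Since every maximal chain gives the answer, no backtracking is needed.

\begin{theorem}\label{wright}
Suppose $G/K$ is of non-compact type, or is of compact type with $\Phi$ reduced and all multiplicities equal. The following are equivalent.
\begin{enumerate}
\item $\nu$ is absolutely continuous.
\item $\sum_j|\Phi_j\setminus\Psi|<(L-1)|\Phi\setminus\Psi|$ for all Levi subsystems $\Psi$ of co-rank one.
\item $\sum_j|w_j\Phi_j\setminus\Psi|\le(L-1)|\Phi\setminus\Psi|-(n-\rk\Psi)$ for all Levi subsystems $\Psi$ and all $w_1,\dots,w_L\in W$.
\end{enumerate}
\end{theorem}

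Wright's sufficient condition \cite[Thm.~1.3]{Wr} is the co-rank one case of (3).

\begin{corollary}\label{L2}
On a compact, connected, semisimple Lie group, every convolution product of orbital measures is either singular or in $L^2$.
\end{corollary}

\subsection{Patterns and eligibility}
Now let $G/K$ be irreducible of rank $n\ge2$. We regard $B_2$ as $C_2$.

Suppose $\Phi$ is of type $B_n$, $C_n$, $BC_n$ or $D_n$. Denote the multiplicities of $e_i\pm e_k$, $e_i$ and $2e_i$ by $a$, $ar$ and $c$, with the value $0$ for absent roots. Sort the $n$ coordinates of an element of $\mf a$ into \emph{classes} according to their value modulo $\Gamma$ and up to sign. The class of $0$ and, in the compact case, the class of $\pi/2$ are \emph{special}. Let their sizes be $J$ and $J'$, with $J'=0$ in the non-compact case. The other classes are \emph{ordinary}, of sizes $s_1,s_2,\dots$. We call $[J,J';s_1,s_2,\dots]$ the \emph{pattern} of the element, and abbreviate $[0,0;s_1,\dots]$ to $[\,;s_1,\dots]$. When $r=0$ we do not distinguish the order of $J$ and $J'$.

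The \emph{weight} $S(I)$ of a class $I$ is twice its size if it is special, and its size otherwise. A \emph{selection} is a choice of one non-empty class $I_j$ for each $Z_j$, at most one of them ordinary. Let $t$ be the number of $I_j$ other than the class of $0$. Put $\tau=t$ if $t$ is even and no $I_j$ is ordinary, and $\tau=t-1$ otherwise.

\begin{definition}
In types $B_n,C_n,BC_n,D_n$, apart from the space $EIII$, a tuple is \emph{eligible} if every selection satisfies
\begin{equation}\label{elig}
\sum_jS(I_j)\le2n(L-1)+r\tau.
\end{equation}
In type $A_n$ it is eligible if $\sum_jS_j\le(n+1)(L-1)$, where $S_j$ is the largest number of coordinates of $Z_j$ that agree modulo $\Gamma$. In all remaining cases, including rank one, every tuple is eligible.
\end{definition}

If $r=0$ or the space is non-compact, \eqref{elig} says that the largest weights add up to at most $2n(L-1)$. This is the condition of \cite{GH1}.

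\subsection{Exceptional tuples}
In types $G_2$, $F_4$, $E_n$, each $\Phi_j\neq\Phi$ is conjugate to the subsystem generated by a proper subset of the extended Dynkin diagram. A tilde marks short roots. In type $E_n$, the \emph{leading type} of $Z_j$ is the type of a component of $\Phi_j$ of largest rank. In type $F_4$, let $\mu\in\{1,2,4,8\}$ be the ratio of the short to the long multiplicity.

\begin{definition}\label{exc}
Up to order, the \emph{exceptional} tuples are the following, where $k\ge1$.
\begin{enumerate}
\item Type $A_{2k-1}$, $k\ge2$: pairs with both $\Phi_j$ of type $A_{k-1}A_{k-1}$.
\item Type $D_n$: $[\,;n]$ paired with $[\,;n]$, $[\,;n-1,1]$ or $[1,0;n-1]$; the pair $([\,;4],[2,0;2])$; the pair $([\,;4],[\,;2,2])$ if $\Phi_2$ is conjugate to a subset of $\Phi_1$; and three elements $[\,;n]$ if $n=3$, or if $n=4$ and the $\Phi_j$ are conjugate.
\item Types $C_{2k}$ and $D_{2k}$: the pair $([k,k],[\,;2k])$.
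\item Type $C_n$ with $a=c$: the pairs
\begin{gather*}
([k,k],[k,k]),\quad([k,k],[k,k-1;1]),\quad([k+1,k],[k,k;1]),\\
([2,1],[1,0;2]),\quad([2,2],[2,0;2]),\quad([3,1],[1,1;2]),
\end{gather*}
and the triples $([1,1],[1,1],[1,1])$, $([2,1],[2,1],[2,1])$, $([3,1],[3,1],[2,2])$.
\item The space $EIII$: $[0,2]$ paired with an element having $J=1$.
\item Type $G_2$: the pairs $(A_2,A_2)$ and $(A_2,A_1\tilde A_1)$.
\item Type $F_4$: $B_4$ paired with $C_3$ or $C_3A_1$; if $\mu\le2$, also with $B_3$ or $B_4$; if $\mu=1$, with any $\Phi_2$ having $|\Phi_2|\ge5$. If $\mu=1$, also the triple $(B_4,B_4,B_4)$.
\item Type $E_n$: the pairs whose leading types are
\[
\begin{array}{ll}
E_6:&(D_5,A_4),\ (D_5,D_4),\ (D_5,A_5),\ (D_5,D_5),\ (A_5,A_5);\\
E_7:&(E_6,D_5),\ (E_6,A_6),\ (E_6,D_6),\ (E_6,E_6),\ (E_6,A_7),\ (D_6,D_6),\ (D_6,A_7);\\
E_8:&(E_7,E_7),\ (E_7,D_8).
\end{array}
\]
\end{enumerate}
\end{definition}

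Items (1) and (2) are the list of \cite{GH1}. On non-compact spaces the only other exceptions are thirteen pairs of types $(\Phi_1,\Phi_2)$, all in item (8).

\subsection{Main Result}

\begin{theorem}\label{main}
Let $G/K$ be any irreducible symmetric space of compact or non-compact type. Let $L\ge2$ and let $Z_1,\dots,Z_L$ be non-trivial. Then $\nu_{z_1}*\cdots*\nu_{z_L}$ is absolutely continuous if and only if $(Z_1,\dots,Z_L)$ is eligible and not exceptional.
\end{theorem}

By \cite[Prop.~1]{GH1}, the non-compact case also describes convolutions of the orbital measures on $\mf p$.

\begin{remark}
The hypothesis of Theorem \ref{wright} cannot be dropped. In the compact space $SO(p+q)/SO(p)\times SO(q)$ with $q>p\ge3$, the pair $([0,p],[0,p])$ is absolutely continuous exactly when $q\ge2p$. Yet inequality (2) always fails for $\Psi=B_{p-1}$, and its version with multiplicities holds there only for $q\ge3p-1$.
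\end{remark}

\section{Proof of the Root Criterion}

\subsection{Proof of Theorem \ref{chain}}
We need a local description of $M_\Psi$.

\begin{lemma}\label{local}
Suppose $\Psi^\perp=\mathbb RH$ with $H\ne0$, and let $\x\in M_\Psi$. If $\x'\in M$ is close to $\x$ and $H\in\mf p_{x_j'}$ for all $j$, then $\x'\in M_\Psi$.
\end{lemma}

\begin{proof}
By the implicit function theorem, $\x'$ is the image of a point $(k_j\exp V_j)_j\in K^L$ with $k_j\in K_\Psi$ and with $V_j\in\sum_{\alpha\notin\Psi\cup\Phi_j}\mf k_\alpha$ small. Suppose $V_1=\dots=V_{j-1}=0$. Both $K_\Psi$ and $A$ fix $H$, so $H\in\mf p_{x_j'}$ says that the $\mf k$-component of $\Ad(z_j^{-1}\exp(-V_j))H$ vanishes. As a function of $V_j$, this component vanishes at $0$. Its derivative there acts on $\mf k_\alpha$ as $\pm\alpha(H)\sin\alpha(Z_j)$, or as $\pm\alpha(H)\sinh\alpha(Z_j)$. These scalars are non-zero, so $V_j=0$.
\end{proof}

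\begin{proposition}\label{key}
Let $\Psi$ be full, and write $\Theta=\Theta_\Psi$ and $\Delta=\Delta(\Psi,\Phi)$.
\begin{enumerate}
\item $\Delta\ge0$.
\item If $\Delta=0$, the maximal rank of $F$ is $\rk\Psi+m(\Phi\setminus\Theta)$.
\item If $\Delta>0$ and $\Psi$ has co-rank one, then $\Phi$ is full.
\end{enumerate}
\end{proposition}

\begin{proof}
A root is constant on $Z+\spn\Psi$ exactly when it is orthogonal to $\Psi$. Hence $\Phi_Y=\Theta$ for all $Y$ in a dense open subset of $Z+\spn\Psi$. The image of the set where $F:M_\Psi\to X_\Psi$ is a submersion is non-empty, open and $K_\Psi$-invariant. So we can choose $\x$ in that set with $F(\x)=y=\exp(Y)o$ and $\Phi_Y=\Theta$.

The map $K\times(Z+\spn\Psi)\to X$, $(k,Y')\mapsto k\exp(Y')o$, has constant rank near $(e,Y)$. It sends a small neighbourhood of this point onto a submanifold $\Sigma$ with
\[
\dim\Sigma=\rk\Psi+m(\Phi\setminus\Theta).
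\]
The normal space of $\Sigma$ at $y$ is the translate of $\mf n=\Psi^\perp+\sum_{\alpha\in\Theta^+}\mf p_\alpha$. Since $\Theta\cap\Psi=\emptyset$, $\Sigma$ contains a neighbourhood of $y$ in $X_\Psi$. Define $\Lambda:K\times M_\Psi\to M$ by $\Lambda(k,\x')=k\x'$. Near $(e,\x)$, the map $F\Lambda$ is then a submersion onto $\Sigma$.

Let $q$ be the nearest point projection onto $\Sigma$, defined near $y$. It follows that $qF$ is a submersion at $\x$. Near $\x$, its fibre $P$ over $y$ contains the fibre $P_\Psi$ of $F|_{M_\Psi}$, and
\[
\dim P-\dim P_\Psi=(\dim M-\dim\Sigma)-(\dim M_\Psi-\dim X_\Psi)=\Delta .
\]
This proves (1).

If $\Delta=0$, the range of $d\Lambda$ contains $T_\x P=\ker d(qF)$. As $qF\Lambda$ is a submersion at $(e,\x)$, so is $\Lambda$. Thus $F$ maps a neighbourhood of $\x$ submersively into $\Sigma$, and (2) follows by analyticity.

For (3), write $\Psi^\perp=\mathbb RH$ and assume $F$ is nowhere a submersion. We shall show that $\Delta=0$.

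Every root of $\Theta$ is proportional to $H$. So the orbit of $H$ under the stabilizer of $y$ in $K$ has dimension $m(\Theta)=\dim\mf n-1$. Hence the spheres in the normal space either have dimension zero or are orbits of this stabilizer. The same holds at each point of $\Sigma$. Let $h$ be the squared distance to $\Sigma$. We conclude that, off $\Sigma$, the fibres of $(q,h)$ are tangent to $K$-orbits.

We claim that $hF=0$ near $\x$. Because $F\Lambda$ is a submersion onto $\Sigma$, the map $qF$ has a local section through $\x$ on which $hF=0$. Choose product coordinates $(u,v)$, with $u=qF$ and $v$ in a ball, in which this section is $v=0$. If the claim fails, there is a point where $hF\neq0$ and $\partial_v(hF)\ne0$. There $(q,h)\circ F$ is a submersion. The range of $dF$ contains the tangent space of the $K$-orbit, and hence the kernel of $d(q,h)$. So $dF$ is onto, contrary to assumption.

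Thus $F$ maps a neighbourhood of $\x$ into $\Sigma$. If $\x'\in P$ is near $\x$, then $F(\x')=y$ and the range of $dF_{\x'}$ is orthogonal to $H$. Proposition \ref{rag} and Lemma \ref{local} give $\x'\in M_\Psi$. Therefore $P=P_\Psi$ near $\x$, and $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
Applying Proposition \ref{key}(3) in $G_{\Psi_1},G_{\Psi_2},\dots$ shows that each $\Psi_i$ is full. Let $\Psi'\supset\Psi_\ell$ be a Levi subsystem of rank $\ell+1$. By maximality and Proposition \ref{key}(1), applied in $G_{\Psi'}$, we have $\Delta(\Psi_\ell,\Psi')=0$. Each root outside $\Psi_\ell$ lies in exactly one such $\Psi'$, and $\Delta$ is a sum over roots. Hence
\begin{equation}\label{zero}
\Delta(\Psi_\ell,\Psi')=0\quad\text{for every Levi subsystem }\Psi'\supseteq\Psi_\ell .
\end{equation}
Take $\Psi'=\Phi$ and use Proposition \ref{key}(2). The formula follows because the dimension of $Kz_1K\cdots z_LK$ is $\dim K$ plus the maximal rank of $F$.
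\end{proof}

We record two consequences. For $\Psi$ of co-rank one, put
\[
N=m(\Phi\setminus\Psi),\qquad d_j=m(\Phi_j\setminus\Psi),\qquad N_j=N-d_j.
\]

\begin{corollary}\label{step}
If $\Psi$ is full of co-rank one, then the tuple is absolutely continuous if and only if
\[
\Delta:=\sum_jN_j-N+m(\Theta_\Psi)>0.
\]
This holds, in particular, if $\sum_jd_j<(L-1)N$.
\end{corollary}

\begin{corollary}\label{span}
If the roots lying outside at least two of the $\Phi_j$ do not span $\mf a$, then the tuple is singular.
\end{corollary}

\begin{proof}
Corollary \ref{step} restates Proposition \ref{key}. For Corollary \ref{span}, note that a root outside exactly one $\Phi_j$ is not in $\Phi_Z$. So only roots outside two or more $\Phi_j$ contribute positively to $\Delta(\Psi,\Psi')$, and each step of a chain must add such a root.
\end{proof}

\subsection{Proof of Theorem \ref{wright}}
We first reduce to compact groups. By \cite[Thm.~1.2]{KLM}, on a non-compact space the set of $Y\in\mf a$ with $\exp Y\in Kz_1K\cdots z_LK$ depends only on the reflection group $(\mf a,W)$ and the $Z_j$. Absolute continuity means that this set has interior. So we may replace $G$ by a complex group with the same Weyl group. Chains do not change if all multiplicities are multiplied by one constant. They also do not change on passing from a non-compact space to its compact dual, provided the $Z_j$ are first scaled to be small. By Theorem \ref{chain}, we may therefore assume that $X$ is a compact group $U$.

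Put $f(\Psi)=(L-1)|\Psi|-\sum_j|\Phi_j\cap\Psi|$. Then
\begin{equation}\label{f}
\tfrac12\Delta(\Psi,\Psi')=f(\Psi')-f(\Psi)+|\Psi'\cap\Theta_\Psi| .
\end{equation}

\begin{lemma}\label{strict}
In a compact group, if $\Psi\subset\Psi'$ are full and their ranks differ by one, then $f(\Psi')>f(\Psi)$.
\end{lemma}

\begin{proof}
We may assume $\Psi'=\Phi$ and $\Psi^\perp=\mathbb RH$. Setting $u_j=x_{j-1}^{-1}x_j$ identifies $M$ with a product of conjugacy classes, on which $U$ acts by conjugation. By Proposition \ref{rag}, the cokernel of $dF$ at a point is the Lie algebra of its stabilizer.

Take $\x$ as in the proof of Proposition \ref{key}, and let $\mf s$ be the Lie algebra of its stabilizer. Then $\mathbb RH\subseteq\mf s\subseteq\mf n$, where $\mf n$ is now $\mathbb RH$ or a copy of $su(2)$. So $\mf s$ is $\mathbb RH$ or $su(2)$. Consider the slice representation $R=T_\x M/(\mf u/\mf s)$ of $\mf s$. The rank of $H$ on $T_\x M$ is $2\sum_j|\Phi\setminus(\Psi\cup\Phi_j)|$, and on $\mf u/\mf s$ it is $2|\Phi\setminus\Psi|-(\dim\mf s-1)$. Its rank on $R$ is therefore
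\[
2(f(\Phi)-f(\Psi))+\dim\mf s-1.
\]
Suppose $f(\Phi)\le f(\Psi)$. If $\mf s=\mathbb RH$, then $R$ is trivial. If $\mf s=su(2)$, then $H$ has rank at most $2$, so $R$ is the sum of a trivial representation and at most one adjoint representation. In both cases every vector of $R$ is killed by a non-zero element of $\mf s$. By the slice theorem, all points near $\x$ have stabilizers of positive dimension. This contradicts the fullness of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wright}]
Assume (1). To prove (3) we may take all $w_j=1$. Given $\Psi$, choose a chain inside $\Psi$ that cannot be extended there, and call its last term $\Psi_*$. By \eqref{zero} for $G_\Psi$, and \eqref{f}, we have $f(\Psi)\le f(\Psi_*)$. By Theorem \ref{chain} the chain extends to $\Phi$, and $f$ increases at each step by Lemma \ref{strict}. Hence
\[
f(\Phi)-f(\Psi)\ge n-\rk\Psi_*\ge n-\rk\Psi,
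\]
which is (3). Clearly (3) implies (2).

If (1) fails, a maximal chain ends at some $\Psi_\ell\ne\Phi$. Take $\Psi\supseteq\Psi_\ell$ of co-rank one. By \eqref{zero} and \eqref{f}, $f(\Phi)-f(\Psi)=-|\Theta_{\Psi_\ell}\setminus\Psi|\le0$. So (2) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{L2}]
We may assume that the group is simply connected and that $\nu$ is absolutely continuous. Let $u_j$ be torus elements of the given conjugacy classes. Let $\chi_\xi$ be the irreducible character with highest weight $\xi-\rho$, and let $\xi_1,\dots,\xi_n\ge1$ be the coordinates of $\xi$ in the basis of fundamental weights. We must show that $\chi_\xi(e)^{1-L}\prod_j\chi_\xi(u_j)$ is square summable.

Apply $\prod_{\alpha\in\Phi_j^+}\partial_\alpha$ to the Weyl character formula at $u_j$. This gives the standard estimate
\[
|\chi_\xi(u_j)|\le C\sum_{w\in W}\ \prod_{\alpha\in\Phi^+\cap w\Phi_j}\langle\xi,\alpha\rangle .
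\]
With the dimension formula, it bounds our quantity by a constant times a sum, over $w_1,\dots,w_L$, of the products
\[
\prod_{\alpha\in\Phi^+}\langle\xi,\alpha\rangle^{p_\alpha},\qquad p_\alpha=\#\{j:\alpha\in w_j\Phi_j\}-(L-1).
\]
Order the simple roots so that $1=\xi_0\le\xi_1\le\dots\le\xi_n$, and let $\Psi_i$ be generated by the first $i$ of them. For positive $\alpha\in\Psi_i\setminus\Psi_{i-1}$, the number $\langle\xi,\alpha\rangle$ is comparable to $\xi_i$. By Theorem \ref{wright}(3), $\sum_{\alpha\in\Phi^+\setminus\Psi_{i-1}}p_\alpha\le-(n-i+1)$. Each product is thus at most a constant times
\[
\prod_{i=1}^n(\xi_i/\xi_{i-1})^{-(n-i+1)}=(\xi_1\cdots\xi_n)^{-1},
\]
which is square summable.
\end{proof}

\section{Proof of Sufficiency}

We turn to Theorem \ref{main}. By Theorem \ref{chain}, a non-compact tuple behaves like a small multiple of itself in the compact dual. So from now on $G/K$ is compact.

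\subsection{Initial cases}\label{initial}
In rank one, let $\alpha$ be the indivisible positive root. Then $\Delta(\emptyset,\Phi)\ge m_\alpha-m_{2\alpha}>0$, so all tuples are absolutely continuous, as was shown in \cite{HH2}.

We shall quote \cite[Thm.~1]{GH1} for the spaces $SL(n+1,\mathbb R)/SO(n+1)$ and $SO_0(n,n)/SO(n)\times SO(n)$, $n\ge3$. It says that a tuple of non-zero elements is absolutely continuous if and only if it is eligible and is not listed in Definition \ref{exc}(1) or (2). By Theorem \ref{wright}, this result transfers to compact spaces of types $A_n$ and $D_n$ whenever all $\Phi_j$ are Levi subsystems. This proves both directions of Theorem \ref{main} in types $A_n$ and $D_3$, and in type $D_n$ when every $Z_j$ has $JJ'=0$.

\subsection{Induction argument}
Let $\Phi$ be of type $B_n,C_n,BC_n$ or $D_n$. For a class $I_j$ of $Z_j$ put $\kappa_j=2n-S(I_j)$. For a selection put
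\[
\sigma=\sum_j\kappa_j+r\tau-2n,
\]
so that \eqref{elig} reads $\sigma\ge0$. Permute coordinates so that the last coordinate of $Z_j$ is in $I_j$, and let $\Psi=\Phi\cap e_n^\perp$. Then $N=a(2n-2+r)+c$. Also, $N_j$ equals
\[
a\kappa_j,\qquad a(\kappa_j+r),\qquad a(\kappa_j-1+r)+c,
\]
according as $I_j$ is the class of $0$, the class of $\pi/2$, or ordinary. If no $I_j$ is ordinary, $m(\Theta_\Psi)$ is $ar+c$ for even $t$ and $c$ for odd $t$. If exactly one is ordinary, it is $0$. Hence
\begin{equation}\label{sig}
\Delta=\begin{cases}a(\sigma+2)&\text{if no $I_j$ is ordinary,}\\ a(\sigma+1)&\text{if exactly one is.}\end{cases}
\end{equation}
An ordinary class has $N_j\ge a(n-1+r)+c$. So if two or more $I_j$ are ordinary, then $\Delta>0$, except for the pair $([\,;n],[\,;n])$ in type $D_n$. Consequently, by Corollary \ref{step}, \emph{an eligible, non-exceptional tuple is absolutely continuous if deleting one coordinate from each element leaves an absolutely continuous tuple.} (The space $EIII$ is treated separately below.)

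Define the \emph{reduction} $Z_j'$ by deleting a coordinate from a class of largest weight. In a tie we prefer an ordinary class, and then the class of $0$. The reduction of a non-trivial element is non-trivial if $n\ge3$, and also if $n=2$ and $r\ge1$.

\begin{lemma}\label{red}
Let $n\ge3$. The reduction of an eligible tuple is eligible, unless $r=0$ and the tuple is $([k,k],[k,k])$ or $([k,k],[\,;2k])$.
\end{lemma}

\begin{proof}
A selection for the reduced tuple comes from a selection $(I_j)$ for the original one, with the same $\tau$. Write $\kappa_j'=\kappa_j-\epsilon_j$. Here $\epsilon_j=2$ if $I_j$ was not shortened. If it was, $\epsilon_j$ is $0$ for a special class and $1$ for an ordinary one. Then $\sigma'=\sigma+2-\sum\epsilon_j$, so we may assume $\epsilon_1,\epsilon_2>0$.

If $\epsilon_j=1$, then $\kappa_j'\ge n-1$. If $\epsilon_j=2$, there is another class of at least the same weight, so $S(I_j)\le n$. Again $\kappa_j'\ge n-1$, unless $Z_j$ has pattern $[k,k]$ and $I_j$ is the class of $\pi/2$, when $\kappa_j'=n-2$.

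Suppose $\sigma'<0$, so that $\kappa_1'+\kappa_2'<2n-2$. Then we may assume $Z_1$ is of this last kind, with $n=2k\ge4$ and $\kappa_2'\le n-1$. There are two possibilities. Either $Z_2$ is of the same kind, and $\tau\ge2$. Or $\kappa_2'=n-1$ is odd, so that $I_2$ is ordinary and $\tau\ge1$. In the second case $Z_2$ has pattern $[\,;n]$, since an ordinary class of size $n-1\ge3$ would have been shortened. In both cases $\sigma'\ge0$ if $r\ge1$. It also holds if $r=0$ and $L\ge3$, because then $\kappa_3'\ge2$. This leaves only the two stated pairs.
\end{proof}

\subsection{Types $B_n$ and $BC_n$}\label{BC}
Apart from $EIII$, $r$ is a positive integer. We apply Lemma \ref{red} repeatedly, keeping the notation $B_2$ at the rank two step, and end in rank one. This shows that every eligible tuple is absolutely continuous.

In $EIII$ we have $n=2$ and $r=4/3$. Place a coordinate outside $\pi\mathbb Z$ first in each $Z_j$, so that $\Psi$ is full. Consider a pair. If neither element is $[0,2]$, then $\kappa_1,\kappa_2\ge2$ and $\Delta>0$. Let $Z_1$ be $[0,2]$, so $\kappa_1=0$. If $I_2$ is the class of $\pi/2$, then $\sigma\ge-4/3$. If it is ordinary, then $\sigma\ge-2/3$. If it is the class of $0$, then $\sigma=-2$. By \eqref{sig}, the pair is singular in the last case only. Any three elements include a pair not of this form. This proves both directions for $EIII$.

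\subsection{Types $C_n$ and $D_n$}\label{CD}
In type $C_n$ we have $a\ge c$.

\emph{Case 1: Type $C_2$.} All tuples are eligible. Take $\Psi=\{\pm(e_1-e_2)\}$, and conjugate each $Z_j$ so that $e_1-e_2\notin\Phi_j$. Then $\Psi$ is full and $N=a+2c$. The number $N_j$ is $a$, $2c$, $a+c$ or $a+2c$ for $[1,1]$, $[\,;2]$, $[1,0;1]$ or a regular element, respectively. Also $m(\Theta_\Psi)=a$ if $e_1+e_2\in\Phi_Z$, and $0$ otherwise.

Pairing $[1,1]$ with $[1,1]$, $[\,;2]$ and $[1,0;1]$ gives $\Delta=2(a-c)$, $0$ and $a-c$. All other pairs have $\Delta>0$. If $a>c$, every longer tuple contains an absolutely continuous pair. If $a=c$ and $L\ge3$, then $\sum N_j>N$ except for the exceptional triple.

\emph{Case 2: The pair $([k,k],[k,k])$, with $k\ge2$ and $a>c$.} This includes type $D_n$. Let the last two coordinates of both elements be $(0,\pi/2)$, and take $\Psi=\Phi\cap(e_{n-1}+e_n)^\perp$. Its type is $A_1C_{n-2}$ or $A_1D_{n-2}$, and it is full by induction on $k$. (In $D_2=A_1A_1$, the element $[1,1]$ is regular.) Here $N_j=a(4k-3)$, $N=a(8k-7)+2c$ and $m(\Theta_\Psi)=a$. So $\Delta=2(a-c)>0$.

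By Lemma \ref{red} and induction on $n$, it remains to consider eligible, non-exceptional tuples whose reduction is exceptional. Call an element a \emph{parent} of its reduction. The only parents of $([k,k],[\,;2k])$ are the ineligible pairs $([k+1,k],[\,;2k+1])$. This finishes type $C_n$ with $a>c$.

\emph{Case 3: Type $D_n$, $n\ge4$.} Each pattern in Definition \ref{exc}(2) has $JJ'=0$ and an ordinary class of size at least $2$. By the tie rule, a special class of size one is not shortened in the presence of such a class. So all parents have $JJ'=0$, and \S\ref{initial} applies.

\emph{Case 4: Type $C_n$, $n\ge3$, with $a=c$.} The parents of the patterns in Definition \ref{exc}(4) are as follows.
\[
\begin{array}{l|l}
\text{Pattern}&\text{Parents}\\\hline
{[k,k]}&[k+1,k]\\
{[k+1,k]}&[k+2,k],\ [k+1,k+1]\\
{[3,1]}&[4,1]\\
{[k,k-1;1]}&[k+1,k-1;1],\ [k,k;1],\ \text{and }[1,0;2]\text{ if }k=1\\
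{[k,k;1]}&[k+1,k;1],\ \text{and }[1,1;2]\text{ if }k=1\\
{[1,0;2]}&[2,0;2],\ [1,0;3]\\
{[2,0;2]}&[3,0;2]\\
{[1,1;2]}&[2,1;2],\ [1,1;3]
\end{array}
\]
Discarding the ineligible and the exceptional combinations leaves four tuples, all in $C_4$:
\[
([2,2],[1,1;2]),\quad([2,2],[1,0;3]),\quad([3,1],[2,2],[2,2]),\quad([2,2],[2,2],[2,2]).
\]
Take $\Psi=\{e_i-e_k\}$, of type $A_3$, and count multiplicities as $1$, so $N=10$. Represent $[1,1;2]$ by $(0,\pi/2,x,-x)$ and $[1,0;3]$ by $(0,x,x,-x)$. For $[2,2]$, $[3,1]$, $[1,1;2]$, $[1,0;3]$, the set $\Phi_j\cap\Psi$ has type $A_1A_1$, $A_2$, $\emptyset$, $A_1$, and $d_j=6,7,3,3$. In all four cases $\Psi$ is full by \S\ref{initial}, and $\sum d_j<10(L-1)$.

\subsection{Types $G_2$ and $F_4$}\label{F4}
In $G_2$, every $\Psi$ of rank one has $|\Phi\setminus\Psi|=5$. The largest value of $|w\Phi_j\setminus\Psi|$ is $3$ for $A_2$ and $2$ for $A_1\tilde A_1$, both attained when $\Psi$ is short. It is at most $1$ for the other types. Theorem \ref{wright} gives both directions.

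In $F_4$, give the long roots $\pm e_i\pm e_k$ multiplicity $1$, and the short roots $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$ multiplicity $\mu$. Take $\Psi=\Phi\cap(e_1+e_2)^\perp$. It has type $C_3$ with $(a,c)=(\mu,1)$, and $N=9+6\mu$. The subsystems with $|\Phi_j|\ge5$ can be placed as follows, where $v_\pm=\frac12(1,1,1,\pm1)$ and roots are listed up to sign.
\[
\begin{array}{l|l|l|l}
\Phi_j&\text{Roots}&\text{Pattern in }\Psi&d_j\\\hline
B_4&e_i\pm e_k,\ e_i&[2,1]&9+2\mu\\
C_3(A_1)&\Phi\cap(e_1+e_3)^\perp\ (\text{and }e_1+e_3)&[\,;3]&\le4+3\mu\\
B_3&e_i\pm e_k,\ e_i\ \ (i,k\le3)&[1,0;2]&5+2\mu\\
A_3(\tilde A_1)&e_i\pm e_k\ \ (i,k\le3)\ (\text{and }e_4)&[1,0;1,1]\text{ or }[1,0;2]&5\\
A_2\tilde A_2&e_i-e_k\ \ (i,k\le3),\ e_4,\ v_\pm&[1,0;2]&2+2\mu\\
B_2A_1&e_1\pm e_2,\ e_1,\ e_2,\ e_3+e_4&[1,1;1]&1+2\mu
\end{array}
\]
Each subsystem with $|\Phi_j|\le4$ is conjugate to a subset of one of
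\[
\{e_1\pm e_2,e_1,e_2\},\quad\{e_i-e_k\ (i,k\le3),v_+\},\quad\{e_1-e_3,e_4,v_\pm\},\quad\{e_1\pm e_3,e_4\}.
\]
In this position $|\Phi_j\cap\Psi|\le1$ and $d_j\le1+2\mu$.

If neither member of a pair is $B_4$, the patterns in $\Psi$ have weights at most $3$. So $\Psi$ is full, and $d_1+d_2\le8+6\mu<N$. For a non-exceptional pair $(B_4,\Phi_2)$ with $\Phi_2$ not of type $B_4$, the table shows that $\Psi$ is full and $d_2<4\mu=N_1$. For a non-exceptional triple with at least two terms $B_4$, and for four terms $B_4$, again $\Psi$ is full and $\sum N_j>N$. Corollary \ref{step} applies in each case.

There remains $(B_4,B_4)$ with $\mu\ge4$. Take instead $\Psi=\Phi\cap v_+^\perp$, of type $B_3$ with $r=\mu$. Both patterns in $\Psi$ are $[0,3]$, so $\Psi$ is full by \S\ref{BC}. Each $v_+(Z_j)$ lies in $\pi/2+\pi\mathbb Z$, so $v_+\in\Theta_\Psi$. Thus $\Delta=10\mu-(6+9\mu)+\mu>0$.

\subsection{Types $E_6$, $E_7$ and $E_8$}\label{E}
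We count multiplicities as $1$ and write $T$ for the leading component of $\Phi_j$. We take $\Psi=\Phi\cap H^\perp$, with $H$ in a fixed Weyl orbit. Since the $Z_j$ may be conjugated separately, the position of $H$ relative to each $\Phi_j$ may be chosen separately. We describe it by naming a subsystem of the extended diagram that contains $\Phi_j$, and the summand, in the corresponding branching rule \cite{Sl}, of which $H$ is a weight. Within the summand we choose $H$ so that $|T\setminus H^\perp|$ is as large as possible.

\emph{Type $E_6$.} Let $H$ be a weight of the $27$-dimensional representation. Then $\Psi=D_5$ and $N=16$.
\[
\begin{array}{l|l|l|l}
T&\text{Position of }H&d_j&\Phi_j\cap\Psi\\\hline
D_5&16\text{ of }D_5&10&\text{pattern }[\,;5]\\
A_5&(15,1)\text{ of }A_5A_1&8&A_3A_1\text{ or }A_3A_1A_1\text{, weights}\le6\\
D_4&16\text{ of }D_5&6&A_3\text{, weights}\le4\\
A_4&(15,1)\text{ of }A_5A_1&6&\text{contains no }A_3\\
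\text{rank}\le3&(6,2)\text{ of }A_5A_1,\text{ or }(3,3,1)\text{ of }A_2A_2A_2&\le4&\text{contains no }A_3
\end{array}
\]
A subsystem of $D_5$ containing no $A_3$ has weights at most $4$. So every non-exceptional pair projects to an eligible, non-exceptional pair in $D_5$, and has $d_1+d_2\le14<N$. Every triple projects to an eligible triple and has $\sum d_j\le30<2N$.

\emph{Type $E_7$.} Let $H$ be a weight of the $56$-dimensional representation. Then $\Psi=E_6$ and $N=27$.
\[
\begin{array}{l|l|l|l}
T&\text{Position of }H&d_j&\text{Leading type in }\Psi\\\hline
E_6&27\text{ of }E_6&16&D_5\\
D_6&(32,1)\text{ of }D_6A_1&15&A_5\\
A_7&28\text{ of }A_7&12&A_5\\
A_6&28\text{ of }A_7&10&A_4\\
D_5&(32,1)\text{ of }D_6A_1&10&A_4\\
A_5&28\text{ of }A_7,\text{ or }(20,1)\text{ of }A_5A_2&\le9&\text{rank}\le3\\
\text{rank}\le4&\text{any with }H\not\perp T&\le9&\text{rank}\le3
\end{array}
\]
For the last row, note that $H$ is minuscule. So components $A_1,A_2,A_3,A_4,D_4$ contribute at most $1,2,4,6,6$ to $d_j$. The subsystem is contained in $A_4A_2$, $D_4A_1A_1$, $A_3A_3A_1$ or $A_2A_2A_2$.

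Every non-exceptional pair other than $(A_7,A_7)$ projects to a non-exceptional pair and has $d_1+d_2\le25<N$. Every triple has $\sum d_j\le48<2N$. For $(A_7,A_7)$ take instead a root $H$ outside $A_7$. Then $\Psi=D_6$, $N=33$ and $d_j=16$. Both patterns in $\Psi$ are $[3,3]$, so $\Psi$ is full by \S\ref{CD}.

\emph{Type $E_8$.} Let $H$ be a root, so $\Psi=E_7$ and $N=57$. If $T=D_8$, take $H\notin T$. Then $d_j=28$ and $\Phi_j\cap\Psi=A_7$. Otherwise take $H\in T$. Then $d_j=2h-3$, where $h$ is the Coxeter number of $T$. For $T=E_7$ we get $d_j=33$ and leading type $D_6$ in $\Psi$. In the other cases $d_j\le21$, and $\Phi_j\cap\Psi$ has no component $E_7$, $E_6$, $D_6$ or $A_7$. So non-exceptional pairs project to non-exceptional pairs and have $d_1+d_2\le56<N$. Triples have $\sum d_j\le99<2N$.

Applying Corollary \ref{step} to $E_6$, $E_7$ and $E_8$ in turn completes the proof of sufficiency.

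\section{Proof of Necessity}

Types $A_n$ and $G_2$ and the space $EIII$ have already been settled.

\subsection{Ineligible tuples}
Let $\Phi$ be of type $B_n,C_n,BC_n$ or $D_n$, and suppose a selection has $\sigma<0$. This does not occur in $C_2$.

First let $G/K$ be classical. After passing to a cover, $G$ has a standard representation of dimension $\eta(2n+r)$, where $\eta\in\{1,2\}$. (If $X$ is a group, use the first factor of $G$.) For $Y\in\mf a$, the eigenvalues of $\exp2Y$ are the numbers $e^{\pm2ie_k(Y)}$ together with $r$ ones, each repeated $\eta$ times.

Put $g_j=k_1z_1\cdots k_jz_j$ and $b=g_{j-1}k_j$. Then
\[
g_j\theta(g_j)^{-1}=(bz_j^2b^{-1})\,g_{j-1}\theta(g_{j-1})^{-1}.
\]
So if $y\in A\cap Kz_1K\cdots z_LK$, then $y^2$ is a product of conjugates of the $z_j^2$. The class $I_j$ gives an eigenspace of $z_j^2$. Its codimension is $\eta\kappa_j$ for the class of $0$, and $\eta(\kappa_j+r)$ otherwise. Intersecting the conjugated eigenspaces, we find a number $\lambda$, independent of $y$, which is an eigenvalue of $y^2$ with multiplicity at least
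\[
\eta\Big(2n+r-\sum_j\kappa_j-rt\Big).
\]
If $\tau=t$, then $\lambda=1$ and this bound exceeds $\eta r$. If $\tau=t-1$, then $\lambda\ne1$ and the bound is positive. Either way $y$ is confined to a null subset of $A$, so $\nu$ is singular.

The remaining space is $EVII$, of type $C_3$ with $a>c$. Here $\sigma<0$ forces $L=2$ and $\{\kappa_1,\kappa_2\}=\{2\}$ or $\{2,3\}$, and \eqref{sig} gives $\Delta=0$. The reduced pair is absolutely continuous unless the original is $([2,1],[\,;3])$, so Corollary \ref{step} gives singularity. That last pair is a limit of singular pairs $([2,0;1],[\,;3])$, and hence is also singular.

\subsection{Exceptional tuples}
Items (1), (2), (5) and (6) of Definition \ref{exc} were handled above.

\emph{Item (3).} The roots outside both $\Phi_j$ have the form $\pm(\varepsilon_ie_i+\varepsilon_le_l)$ with $i\le k<l$, for fixed signs $\varepsilon_i$. They do not span $\mf a$, so Corollary \ref{span} applies.

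\emph{Item (4).} For the six kinds of pairs, in the order listed, $|\Phi|-|\Phi_1|-|\Phi_2|$ equals $0$, $2k-1$, $2k$, $2$, $3$, $3$. Each value is less than $n$, so Theorem \ref{wright}(3) fails for $\Psi=\emptyset$. For the triples take $\Psi=\{e_i-e_k\}$. Then $\sum_j|\Phi_j\setminus\Psi|$ equals $6$, $12$, $20$, which in each case is $2|\Phi\setminus\Psi|$. So Theorem \ref{wright}(2) fails.

\emph{Item (7).} Place $B_4$ and $C_3$ as in \S\ref{F4}. The roots outside both are $\pm\frac12(1,\pm1,1,\pm1)$. They are orthogonal to $e_1-e_3$, so Corollary \ref{span} applies, and it covers $C_3A_1$ as well.

If $\mu=1$, Theorem \ref{wright}(3) with $\Psi=\emptyset$ requires $|\Phi_2|\le4$ for a pair $(B_4,\Phi_2)$. For the triple, the table in \S\ref{F4} gives $\sum d_j=33\ge2N$, so Theorem \ref{wright}(2) fails.

Let $\mu=2$. For $(B_4,B_4)$ we have $\dim M=32<40=\dim X$. For $(B_4,B_3)$, the subsystem $\Psi=C_3$ of \S\ref{F4} is full and $\Delta\le8+12-21+1=0$.

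\emph{Item (8).} By Theorem \ref{wright} it is enough to find positions with $d_1+d_2\ge N$. In $E_6$ and $E_8$, the positions of \S\ref{E} do this. In $E_7$ let $H$ be a root, so that $N=33$. Taking $H\in T$ gives $d_j=21,17,13$ for $T=E_6,D_6,D_5$. Taking $H$ outside $A_7$ gives $d_j=16$ for $T=A_7$ and $d_j=12$ for $T=A_6\subset A_7$. Each exceptional pair then has $d_1+d_2\ge33$.

This completes the proof of Theorem \ref{main}. \qed

\section{Appendix}

The chart lists, up to covering, the compact irreducible spaces of rank $n\ge2$ with root system $B_n$, $C_n$, $BC_n$ or $D_n$; see \cite[Ch.~X]{He}. By $Gr(\mathbb F)$ we mean the Grassmannian of $n$-planes in $\mathbb F^{2n+r}$. For $n=2$, a space of type $B_2$ is read as $C_2$; the real Grassmannian then has $(a,c)$ equal to $(r,1)$.
\[
\begin{array}{l|l|l}
\text{Space}&\Phi&(a,r,c)\\\hline
SO(2n+r),\ r=0,1&D_n,\ B_n&(2,r,0)\\
Gr(\mathbb R)&D_n\ (r=0),\ B_n&(1,r,0)\\
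Gr(\mathbb C)&C_n\ (r=0),\ BC_n&(2,r,1)\\
Gr(\mathbb H)&C_n\ (r=0),\ BC_n&(4,r,3)\\
SO(4n+2r)/U(2n+r),\ r=0,1&C_n,\ BC_n&(4,r,1)\\
Sp(n)&C_n&(2,0,2)\\
Sp(n)/U(n)&C_n&(1,0,1)\\
EIII&BC_2&(6,4/3,1)\\
EVII&C_3&(8,0,1)
\end{array}
\]
In type $F_4$, $\mu=1$ for the group $F_4$ and for $FI$, while $\mu=2,4,8$ for $EII$, $EVI$, $EIX$. In types $A_n$, $E_n$ and $G_2$ all multiplicities are equal.

\end{document}
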